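\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\To}{\Rightarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Universality and the Exact Crossover Law for the Spherical Sherrington--Kirkpatrick Model in an External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the distribution function of the law that governs the ground-state energy of the spherical Sherrington--Kirkpatrick model in a critical external field, and we prove that this law is universal. Both problems were posed by Fyodorov and Le Doussal. For a uniform field and Wigner disorder, one limit theorem covers every bounded sequence of field strengths, and it holds if and only if the couplings satisfy $s^4\P(|A_{12}|>s)\to0$. The distribution function is an explicit integral transform of the spiked Tracy--Widom law, for every $\beta$-analogue of the model. Universality extends to critical values of large index, to a critical Curie--Weiss term, and to low temperature.
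\end{abstract}

\section{Introduction}
Let $A=(A_{ij})_{i,j=1}^N$ be a real Wigner matrix. By this we mean a symmetric matrix with independent centered entries for $i\le j$, where the off-diagonal entries have a fixed law of variance one and the diagonal entries have a fixed law of finite variance. Given a deterministic unit vector $v=v_N$, a field strength $h\ge0$ and a Curie--Weiss strength $\mu\in\R$, consider the Hamiltonian
\[H_{N,h,\mu}(\sigma)=\frac{1}{2\sqrt N}\ip{A\sigma,\sigma}+h\sqrt N\ip{v,\sigma}+\frac\mu2\ip{v,\sigma}^2,\qquad \sigma\in\R^N,\quad|\sigma|^2=N.\]
Its ground-state energy is $E_N(h,\mu)=N^{-1}\max_\sigma H_{N,h,\mu}(\sigma)$, and we omit $\mu$ when it is zero. The usual uniform field corresponds to $v=\e:=N^{-1/2}(1,\dots,1)$.

For Gaussian disorder, $E_N(h)\to\sqrt{1+h^2}$. The fluctuations are Tracy--Widom at $h=0$ and Gaussian for fixed $h>0$ \cite{CS,BF}. Fyodorov and Le Doussal \cite{FD} predicted a crossover at $h\asymp N^{-1/6}$, described by a universal one-parameter family of laws. Kivimae \cite{K} proved that this crossover exists for Gaussian disorder and its $\beta$-analogue. That paper also treats the critical values of large index and a critical Curie--Weiss term. Landon and Sosoe \cite{LS} studied positive temperature, again for Gaussian disorder. They obtained the crossover at low temperature, and Gaussian fluctuations for $h\ge N^{-1/6+\eps}$; see also \cite{BCDW} and the survey \cite{CL}. In these works the crossover law is the value of a random variational problem. To our knowledge, two questions from \cite{FD} have remained open: to find this law explicitly, and to prove its universality for Wigner matrices. We answer both.

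To describe the limit, fix $\beta>0$ and consider the stochastic Airy operator $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'_x$ on $\R_+$ \cite{RRV,BV}. Let $-X(w)$ be its lowest eigenvalue under the boundary condition $f'(0)=wf(0)$, and let $-\chi_1<-\chi_2<\cdots$ be its Dirichlet eigenvalues. By \cite[Theorem 1.7]{BV}, the spiked Tracy--Widom law $F_\beta(x,w)=\P(X(w)\le x)$ is the unique bounded solution of
\[\partial_xF+\tfrac2\beta\partial_w^2F+(x-w^2)\partial_wF=0\]
that tends to $1$ as $x,w\to\infty$, and to $0$ as $w\to-\infty$ with $x$ bounded above. In particular it is smooth. For $\kappa\ge0$ we set
\[\Xi_{\beta,\kappa}=\inf_{w\in\R}\,(X(w)+\kappa w).\]
Then $\Xi_{\beta,0}=\chi_1$ has the Tracy--Widom law, and $\frac12\Xi_{\beta,h^2}$ is the variable called $\mathrm{TW}^h_\beta$ in \cite{K}.

Lee and Yin \cite{LY} showed that the largest eigenvalue of $A$ has Tracy--Widom fluctuations if and only if
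\begin{equation}\label{LY}\lim_{s\to\infty}s^4\,\P(|A_{12}|>s)=0.\end{equation}
Under this condition $s_3:=\E A_{12}^3$ is finite, and $L_N:=\E[A_{12}^4;\,|A_{12}|\le\sqrt N]=o(\log N)$. Our first result is the following.

\begin{theorem}\label{univ}
Let $h_N\ge0$ be a bounded sequence, and let $\kappa_N=N^{1/3}h_N^2$.

\textup{(a)} Assume \eqref{LY} and $h_N^2\|v\|_4^4L_N\to0$, and put
\[\mathcal E_N=N^{2/3}\sqrt{1+h_N^2}\left(2E_N(h_N)-2\sqrt{1+h_N^2}-\frac{s_3\ip{v,\e}^2h_N^2}{(1+h_N^2)^2\sqrt N}\right).\]
Then
\[\sup_{y\in\R}\left|\P(\mathcal E_N\le y)-\P\left(\Xi_{1,\kappa_N}+\tfrac14\kappa_N^2\le y\right)\right|\to0.\]
If $\kappa_N\to\kappa<\infty$, then $N^{2/3}(2E_N(h_N)-2-h_N^2)\To\Xi_{1,\kappa}$. If $\kappa_N\to\infty$, at any rate, then $\mathcal E_N/\sqrt{2\kappa_N}$ is asymptotically standard Gaussian.

\textup{(b)} If \eqref{LY} fails, then $E_N(h_N)-\sqrt{1+h_N^2}$ does not tend to zero in probability.
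\end{theorem}

Given \eqref{LY}, the second hypothesis in (a) is automatic for the uniform field. It is also automatic for every $v$ if $h_N^2\log N$ is bounded, which includes the critical window, or if $h_N\to0$ and $\E A_{12}^4<\infty$. We make no claim when it fails.

Our second result identifies the law. Write $a=\beta/2=n+\alpha$, with $n\ge0$ an integer and $0<\alpha\le1$. Let $T$ have the $\mathrm{Beta}(1+\alpha,1-\alpha)$ law, with $T=1$ if $\alpha=1$. Define $S(x,w)=a(w^3/3-xw)$ and $U=e^{-S}\partial_wF_\beta$, and for $\rho>0$ let
\begin{equation}\label{K}
K_\beta(x,w,\rho)=e^{S(x,w)}\sum_{j=0}^n\binom nj\frac{\Gamma(a+1-j)}{\Gamma(a+1)}\,\E\left[\left(-\frac\rho T\right)^j(\partial_w^jU)\left(x,w+\frac\rho T\right)\right].
\end{equation}

\begin{theorem}\label{exact}
For all $\beta,\kappa>0$ the law of $\Xi_{\beta,\kappa}$ has no atoms, and for every $y\in\R$,
\[\P(\Xi_{\beta,\kappa}\le y)=\int_\R K_\beta(y-\kappa w,w,\kappa)\,dw.\]
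\end{theorem}

In the real case, writing $u=\kappa/t$, this reads
\[\P(\Xi_{1,\kappa}\le y)=\frac2\pi\int_0^1\!\!\int_\R\sqrt{\frac t{1-t}}\;e^{\frac u2(y-\kappa w-w^2-wu-u^2/3)}\,(\partial_wF_1)(y-\kappa w,w+u)\,dw\,dt.\]
In the complex case it is a single integral:
\[\P(\Xi_{2,\kappa}\le y)=e^{\kappa y+2\kappa^3/3}\int_\R e^{-\kappa w^2}(\partial_wF_2)(y+\kappa^2-\kappa w,w)\,dw.\]
The functions $F_2$ and $F_4$ are given explicitly by the Lax pair of Painlev\'e II (see \cite{BV} and the references there), so the same is now true of the crossover laws. For a formula for $F_1$, see \cite{Mo}.

Our last result extends the other conclusions of \cite{K}, and the free energy crossover of \cite{LS}, to Wigner disorder. The inverse function of $X$ extends to a meromorphic function $M$ with poles at the $\chi_i$ (Proposition \ref{edge}). Up to reflection this is the Weyl function used in \cite{K}; it is also the Airy--Green function of \cite{BGS,BWZ}. For $\kappa>0$ and $k\ge0$, let
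\[\mathcal C_{\kappa,k}=\{x+\kappa M(x):\ \kappa M'(x)=-1,\ x>\chi_{k+2},\text{ and either }x>\chi_{k+1}\text{ or }M''(x)<0\},\]
and let $\mathcal C_{0,k}=\{\chi_1,\dots,\chi_{k+1}\}$. Let $\mathrm{Crit}_k$ be the set of values of $H_{N,h_N}/N$ at critical points where the Hessian has at most $k$ positive eigenvalues. Let $\mathcal F_N(b)=N^{-1}\log\int e^{bH_{N,h_N}(\sigma)}d\sigma$, where $d\sigma$ is the uniform probability measure.

\begin{theorem}\label{more}
Assume \eqref{LY}, let $v$ be arbitrary, and take $\beta=1$ in the limits below.

\textup{(a)} If $\kappa_N\to\kappa<\infty$, then $N^{2/3}(2\,\mathrm{Crit}_k-2-h_N^2)\To\mathcal C_{\kappa,k}$ in the Hausdorff metric.

\textup{(b)} If $N^{1/3}(1-\mu_N)\to w\in\R$ and $\sqrt Nh_N\to h<\infty$, then
\[N^{2/3}(2E_N(h_N,\mu_N)-2)\To\inf_{t>0}\left(X(w-t)+h^2/t\right).\]
The limit has distribution function $\int_0^\infty K_1(y-h^2/t,w-t,h^2/t^2)\,dt$ if $h>0$, and $F_1(y,w)$ if $h=0$.

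\textup{(c)} If $b>1$ and $\kappa_N\to\kappa\in(0,\infty)$, then
\[N^{2/3}\left(2\mathcal F_N(b)-2b+\tfrac32+\log b-bh_N^2\right)\To(b-1)\,\Xi_{1,\kappa b/(b-1)}.\]
\end{theorem}

A few words on the proofs. The ground-state energy is a Legendre transform of the top eigenvalue of a spiked matrix. Rice's formula reduces its law to the joint law of that eigenvalue and its overlap with the spike. Limit theorems for this pair appear in \cite{BW,BWZ}; what we need in addition is a product structure that expresses its law through $F_\beta$. For universality we use the Green function comparison method \cite{EYY}, with the interpolation of \cite{KYa} and the truncation of \cite{LY}. The resolvent entry to be compared is not bounded a priori for heavy-tailed couplings, so we measure each error relative to the size of that entry. A third-moment shift like the one in $\mathcal E_N$ is known for outliers of deformed Wigner matrices \cite{KYo}.

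Section \ref{dual} recalls the Lagrange dual problem. Section \ref{results} proves Theorems \ref{univ} and \ref{more}, using results from the two sections that follow it. Section \ref{law} proves Theorem \ref{exact}, and Section \ref{comp} proves the comparison theorem.

\subsection{Notation}
We write $W=A/\sqrt N$, with eigenvalues $\lam_1\ge\lam_2\ge\cdots$, and we set $G(z)=(z-W)^{-1}$ and $G_v(z)=\ip{v,G(z)v}$. The Stieltjes transform of the semicircle law $\varrho$ is $m(z)=(z-\sqrt{z^2-4})/2$. We fix $\delta=N^{-1/3}$, $\phi=10^{-2}$ and $\eps=10^{-4}$. An event holds with overwhelming probability if its complement has probability $O(N^{-p})$ for every $p$.

\section{Lagrange Duality and Spiked Eigenvalues}\label{dual}
In this section $W$ is any real symmetric matrix and $Q(u)=\ip{Wu,u}+2h\ip{v,u}$, so that $2E_N(h)=\max_{|u|=1}Q(u)$. The description through $G_v$ is classical; see \cite{FG,K}.

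\begin{lemma}\label{duality}
We have
\[\max_{|u|=1}Q(u)=\inf_{t>0}\left(\lam_1(W+tvv^T)+h^2/t\right)=\inf_{\lam>\lam_1}\left(\lam+h^2G_v(\lam)\right).\]
If $h>0$, the critical points of $Q$ on the sphere whose multiplier $\lam$ is not an eigenvalue correspond to the solutions of $h^2G_v'(\lam)=-1$, with value $\lam+h^2G_v(\lam)$. If exactly $j$ eigenvalues exceed $\lam$, the Hessian has $j$ positive eigenvalues when $G_v''(\lam)>0$, and $j-1$ when $G_v''(\lam)<0$. A multiplier can be an eigenvalue only if $v$ is orthogonal to its eigenspace.
\end{lemma}

\begin{proof}
The critical point equation is $(\lam-W)u=hv$. This gives the correspondence, the value and the last assertion. The Hessian is a positive multiple of the form $W-\lam$ on $u^\perp$. The orthogonal complement of $u^\perp$ for this form is spanned by $G(\lam)u$, on which the form equals $-h^2G_v''(\lam)/2$. This gives the count.

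Of the three displayed quantities, the first is at most the second because $2hs\le ts^2+h^2/t$. The second is at most the third because $\lam_1(W+tvv^T)=\lam$ for $t=1/G_v(\lam)$. If $h^2G_v'=-1$ has a solution above $\lam_1$, then the third is at most the first. Otherwise $hG(\lam)v$ has a limit of norm at most one as $\lam\downarrow\lam_1$. Adding a top eigenvector to it gives a unit vector at which $Q$ equals $\lim_{\lam\downarrow\lam_1}(\lam+h^2G_v(\lam))$.
\end{proof}

Near the edge we use the variables
\begin{gather*}
\chi_{i,N}=\delta^{-2}(\lam_i-2),\qquad X_N(w)=\delta^{-2}\left(\lam_1(W+(1-\delta w)vv^T)-2\right),\\
M_N(z)=\delta^{-1}\left(G_v(2+\delta^2z)-1\right)=\sum_i\frac{\nu_{i,N}}{z-\chi_{i,N}}-\delta^{-1}.
\end{gather*}
Here $\nu_{i,N}$ is $N$ times the squared overlap of $v$ with the $i$th eigenvector. The function $X_N$ is convex and nonincreasing. If $\nu_{1,N}>0$ and $\delta w<1$, then $X_N(w)$ is the unique solution above $\chi_{1,N}$ of
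\begin{equation}\label{root}M_N(X_N(w))=w/(1-\delta w).\end{equation}
Lemma \ref{duality}, applied to $W$ and to $W+\mu vv^T$, gives
\begin{align}
N^{2/3}(2E_N(h_N)-2-h_N^2)&=\inf_{x>\chi_{1,N}}(x+\kappa_NM_N(x)),\label{dualM}\\
N^{2/3}(2E_N(h,1-\delta w)-2)&=\inf_{t>0}(X_N(w-t)+Nh^2/t).\label{dualX}
\end{align}

\section{Results on the Resolvent near the Edge}\label{results}

\subsection{Review of the $\beta$-Hermite Ensemble}
Let $W^\beta$ be the symmetric tridiagonal matrix with independent entries, where the diagonal entries are $N(0,2/(\beta N))$ and the $k$th off-diagonal entry is $(\beta N)^{-1/2}$ times a chi variable with $\beta(N-k)$ degrees of freedom. For this ensemble we always take $v=e_1$. We use three known facts.
\begin{enumerate}
\item[(F1)] The spectral measure of $W^\beta$ at $e_1$ is $\sum_iq_i\delta_{\lam_i}$, where $(q_i)$ is Dirichlet with all parameters $\beta/2$ and is independent of $(\lam_i)$. For $\beta=1$ it has the law of the spectral measure of a GOE matrix at any unit vector \cite{DE}.
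\item[(F2)] Jointly in $w$ and $i$, $X_N(w)\To X(w)$ and $\chi_{i,N}\To\chi_i$ \cite[Theorem 1.5]{BV}. The $\chi_i$ are distinct and tend to $-\infty$.
\item[(F3)] For each $\tau>0$ there are $c,C>0$ such that, for large $N$ and with probability at least $1-\tau$, every $f\in\R^N$ satisfies $\ip{f,(2-W^\beta)f}\ge c\sum_k(f_{k+1}-f_k)^2-C\delta^2|f|^2$; see \cite[Section 5]{RRV} and \cite[Lemma 2.13]{BV}.
\end{enumerate}
The variational formula for $X(w)$ is a supremum, over normalized $f$, of a $w$-independent term minus $wf(0)^2$. Since $f(0)$ can be arbitrarily large, $X(w)/|w|\to\infty$ as $w\to-\infty$.

The next proposition is essentially known \cite{K,BWZ}. We include a short derivation of the form we need.

\begin{proposition}\label{edge}
For $W^\beta$ we have $(M_N,(\chi_{i,N})_i)\To(M,(\chi_i)_i)$, where $M_N$ converges locally uniformly on the upper half-plane $\C_+$. The function $M$ is meromorphic on $\C$, its restriction to $(\chi_1,\infty)$ is the inverse of $X$, and
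\begin{equation}\label{Mprime}-M'(z)=\sum_i\frac{\nu_i}{(z-\chi_i)^2}.\end{equation}
The $\nu_i$ are i.i.d.\ Gamma variables of shape $\beta/2$ and mean one, independent of $(\chi_i)$.
\end{proposition}

\begin{proof}
By (F1), (F2) and Skorokhod's theorem, we may pass to a subsequence along which $\chi_{i,N}$, $\nu_{i,N}$ and $X_N(w)$, for $w\in\mathbb Q$, converge almost surely. Choose rationals $w,w'$ with $X(w)>X(w')>\chi_1$. Use the identity
\begin{equation}\label{diff}M_N(z)-M_N(z')=(z'-z)\sum_i\frac{\nu_{i,N}}{(z-\chi_{i,N})(z'-\chi_{i,N})}\end{equation}
at $X_N(w)$ and $X_N(w')$. Together with \eqref{root}, it shows that $\sum_i\nu_{i,N}/(1+\chi_{i,N}^2)$ is bounded. Using \eqref{diff} again, $M_N$ is locally bounded on $\C\setminus\{\chi_i\}$.

Any limit $M$ has simple poles at the $\chi_i$ with residues $\nu_i>0$. On $(\chi_1,\infty)$ it decreases strictly from $+\infty$, and by \eqref{root} it takes arbitrarily negative values. Hence $X_N\to M^{-1}$, so $M^{-1}=X$, which determines $M$. Finally $M(x)/x\to0$ as $x\to\infty$, so the Herglotz representation of $-M$ has no linear term. This gives \eqref{Mprime}.
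\end{proof}

In particular $\Xi_{\beta,\kappa}=\inf_{x>\chi_1}(x+\kappa M(x))$.

\subsection{A Comparison Theorem}
For a scale parameter $\gamma=\gamma_N$, define
\[Z(z)=\sqrt N\gamma\,(G_v(z)-m(z)),\qquad\Delta(z)=s_3\gamma\,m(z)^4\ip{v,\e}^2.\]
The following two statements are proved in Section \ref{comp}.

\begin{proposition}\label{gft}
Assume \eqref{LY}, $N^{-1/6}\le\gamma\le C$ and $\gamma^2\|v\|_4^4L_N\to0$. Fix $n$, and let $z_1,\dots,z_n$ be $N$-dependent points with $|z_\ell-2|\le C\gamma^4$ and $N^{-\eps}\gamma^4\le\Im z_\ell\le1$. Write $Z$ and $\Delta$ for the vectors of values at these points. Then for every $\Phi\in C_c^\infty(\C^n)$,
\[\E\,\Phi(Z-\Delta)-\E^{\mathrm{GOE}}\,\Phi(Z)\to0.\]
\end{proposition}

\begin{lemma}\label{count}
Under \eqref{LY}, with probability tending to one, $\|W\|\le4$ and
\[\sup_x|\#\{i:\lam_i>x\}-N\varrho((x,\infty))|\le N^{5\phi}.\]
\end{lemma}

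\begin{proposition}\label{edgeW}
Under \eqref{LY}, the convergence in Proposition \ref{edge} holds for $W$, with $\beta=1$ and any $v$. For both $W$ and $W^\beta$ there is a coupling in which, almost surely, $\chi_{i,N}\to\chi_i$ for each $i$, $M_N\to M$ locally uniformly on $\C\setminus\{\chi_i\}$, and $X_N\to X$ locally uniformly.
\end{proposition}

\begin{proof}
Apply Proposition \ref{gft} with $\gamma=N^{-1/6}$. Then $\Delta\to0$ and $Z(2+\delta^2z)=M_N(z)+\sqrt z+o(1)$, so the finite-dimensional laws of $M_N$ on $\C_+$ converge to those of $M$. Since $-M_N$ is a Herglotz function, tightness of $M_N(\mathrm i)$ upgrades this to $M_N\To M$.

By \cite[Theorem 1.2]{LY}, $(\chi_{i,N})_i$ converges in law to $(\chi_i)_i$. Along a subsequence we may therefore couple so that $M_N\to M$ on $\C_+$ and $\chi_{i,N}\to\chi_i'$, where $(\chi_i')$ has the same law as the poles $(\chi_i)$ of $M$. The sum $\sum_i\nu_{i,N}/(1+\chi_{i,N}^2)=-\Im M_N(\mathrm i)$ is bounded. By \eqref{diff} and Vitali's theorem, $M_N$ converges on $\C\setminus\{\chi_i'\}$. Thus every pole of $M$ is some $\chi_j'$, and so $\chi_i\le\chi_i'$ for all $i$. These two variables have the same law, so they are equal. This identifies the joint limit. The same argument applies in a Skorokhod coupling of the full sequence, and $X_N\to X$ follows from \eqref{root} and monotonicity.
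\end{proof}

\subsection{Fields above the Critical Window}
In this subsection $h=h_N$ is bounded, $\kappa_N\to\infty$ and $\gamma=h$. The function $J_0(\lam)=\lam+h^2m(\lam)$ is minimized at $\lam_0=(2+h^2)/\sqrt{1+h^2}$, where
\[\lam_0-2\asymp h^4,\qquad m(\lam_0)^2=\frac1{1+h^2},\qquad J_0(\lam_0)=2\sqrt{1+h^2}.\]
Also $J_0''\asymp h^{-4}$ within distance $o(h^4)$ of $\lam_0$.

\begin{proposition}\label{clt}
Consider either $W^\beta$, with $\Delta=0$, or $W$ under the hypotheses of Theorem \ref{univ}\textup{(a)}, with $\beta=1$. Then $\sqrt{\beta(1+h^2)/2}\,(Z(\lam_0)-\Delta(\lam_0))$ is asymptotically standard Gaussian. Moreover $Z(\lam)-Z(\lam_0)\to0$ in probability for any deterministic real $\lam=\lam_0+o(h^4)$.
\end{proposition}

\begin{proof}
We first treat $W^\beta$, and we allow complex $z=\lam_0+o(h^4)$. Let $V$ be the matrix obtained from $W^\beta$ by subtracting $1$ from each entry adjacent to the diagonal. Its entries have variance $O(1/N)$, and those in row $k$ have mean $O(k/N)$. Put $m=m(z)$ and $\varphi_k=m^k$, and note that $|m|\le1-ch^2$. Since $m^2-zm+1=0$, we have $(z-W^\beta)\varphi=e_1-y$, where $y=V\varphi-m^{N+1}e_N$. Hence
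\[G_v(z)=m+\varphi^Ty+y^TG(z)y.\]

Let $\mathcal A$ be the matrix of the form $\sum_k(f_{k+1}-f_k)^2+h^4|f|^2$. Since $h^4/\delta^2\to\infty$, (F3) gives $\Re z-W^\beta\ge c\mathcal A$ with probability at least $1-\tau$. On that event $|y^TG(z)y|\le C\,y^*\mathcal A^{-1}y$. The inequality
\[f_k^2\le N^{-1}|f|^2+2|f|\Big(\sum_j(f_{j+1}-f_j)^2\Big)^{1/2}\]
shows that the entries of $\mathcal A^{-1}$ are $O(h^{-2})$. Also $y_k$ and $y_l$ are independent for $|k-l|\ge2$. Therefore
\[\E\,y^*\mathcal A^{-1}y\le Ch^{-2}\sum_k\operatorname{Var}y_k+h^{-4}|\E y|^2\le C(N^{-1}h^{-4}+N^{-2}h^{-10}).\]
After multiplication by $\sqrt Nh$ this is $O(\kappa_N^{-3/2})$. The same is true of $\E\,\varphi^Ty=O(N^{-1}h^{-4})$. So $Z(z)$ equals, up to $o(1)$ in probability, the centered version of
\[\sqrt Nh\sum_k\left(V_{kk}m^{2k}+2V_{k,k+1}m^{2k+1}\right).\]
The terms with $k>N/2$ are negligible. Uniformly in $k\le N/2$, the centered variable $\sqrt NV_{k,k+1}$ can be coupled to an $N(0,1/(2\beta))$ variable with error $o(1)$ in $L^2$. At $z=\lam_0$ the sum is thus asymptotically Gaussian, with variance
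\[\frac{2h^2}{\beta}\,\frac{m^4}{1-m^2}=\frac2{\beta(1+h^2)}.\]
Since $|m'|\le Ch^{-2}$, the centered sums at $z$ and at $\lam_0$ differ by $O(|z-\lam_0|h^{-4})=o(1)$ in $L^2$.

We turn to $W$. Let $\eta=N^{-\eps}h^4$ and fix an integer $p>2/\eps$. For real $x<\lam$,
\[\Big|\sum_{j=0}^p\binom pj\frac{(-1)^j}{\lam+\mathrm ij\eta-x}\Big|=\frac{p!\,\eta^p}{\prod_{j=0}^p|\lam+\mathrm ij\eta-x|}\le\frac{p!\,\eta^p}{(\lam-x)^{p+1}}.\]
By \cite{LY}, $\lam-\lam_1\ge ch^4$ with probability tending to one. Integrating against the spectral measure and against $\varrho$, we obtain on that event
\[Z(\lam)=\sum_{j=1}^p(-1)^{j-1}\binom pjZ(\lam+\mathrm ij\eta)+O(N^{1-p\eps}).\]
The coefficients sum to one, and the same formula holds at $\lam_0$. By Proposition \ref{gft} and the first part of the proof, the values of $Z-\Delta(\lam_0)$ at the $2p$ complex points involved are asymptotically equal to a single Gaussian variable of the stated variance. The claim follows.
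\end{proof}

\subsection{Proof of Theorem \ref{univ}}
For (a), it suffices to treat subsequences along which $\kappa_N\to\kappa\in[0,\infty]$.

Suppose $\kappa<\infty$, and use the coupling of Proposition \ref{edgeW}. The functions $x+\kappa_NM_N(x)$ in \eqref{dualM} are convex. If $\kappa>0$, their limit tends to infinity at both ends of $(\chi_1,\infty)$, so their infima converge to $\Xi_{1,\kappa}$. If $\kappa=0$, they are eventually increasing beyond $\chi_1+1$, and below that point they are at least $\chi_{1,N}+\kappa_NM_N(\chi_1+1)$. Their infima then converge to $\chi_1$. Thus $\mathcal E_N\To\Xi_{1,\kappa}+\kappa^2/4$. The same reasoning gives $\Xi_{1,\kappa_N}\to\Xi_{1,\kappa}$. The limit has no atoms, by Theorem \ref{exact} or because it is Tracy--Widom, so the convergence of distribution functions is uniform.

Suppose $\kappa=\infty$. By Lemma \ref{duality}, $2E_N(h)$ is the infimum of the convex function $J=J_0+hN^{-1/2}Z$ on $(\lam_1,\infty)$. Fix $\tau>0$ and let $\lam_\pm=\lam_0\pm(\tau h^5N^{-1/2})^{1/2}$, so that $\lam_\pm=\lam_0+o(h^4)$. By Proposition \ref{clt}, with probability tending to one,
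\[0<J(\lam_\pm)-J(\lam_0)\le C\tau hN^{-1/2}.\]
Convexity gives $0\le J(\lam_0)-\inf J\le C\tau hN^{-1/2}$. Since $\tau$ is arbitrary,
\[2E_N(h)=2\sqrt{1+h^2}+hN^{-1/2}(Z(\lam_0)+o_\P(1)).\]
Hence $\mathcal E_N/\sqrt{2\kappa_N}$ is asymptotically standard Gaussian.

It remains to see that $(\Xi_{1,\kappa_j}+\kappa_j^2/4)/\sqrt{2\kappa_j}$ has the same limit whenever $\kappa_j\to\infty$. By the case of finite $\kappa$, we can choose increasing $N_j$ such that $h_j^2:=\kappa_jN_j^{-1/3}\le1/j$ and such that, for the GOE with field $h_j$, the Kolmogorov distance between $\mathcal E_{N_j}$ and $\Xi_{1,\kappa_j}+\kappa_j^2/4$ is at most $1/j$. Now apply the previous paragraph along $N_j$.

For (b), fix $R>2\sup_N\sqrt{1+h_N^2}+1$. If \eqref{LY} fails, then $\P(|W_{12}|>R)\ge cN^{-2}$ for infinitely many $N$. For those $N$, some off-diagonal entry $W_{ij}$ exceeds $R$ in modulus with probability bounded below, while $\max_i|W_{ii}|\to0$ in probability. Evaluating $Q$ at the vectors $\pm(e_i\pm e_j)/\sqrt2$ gives $2E_N\ge R-o(1)$ on this event. \qed

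\subsection{Proof of Theorem \ref{more}}
For (a) and (b), we work in the coupling of Proposition \ref{edgeW}.

(a) For large $N$ the top $k+2$ eigenvalues are simple and have $\nu_{i,N}>0$. A critical point with multiplier below $\lam_{k+2}$ has at least $k+1$ positive Hessian eigenvalues. For $h_N>0$, Lemma \ref{duality} therefore describes the rescaled critical values by the formula that defines $\mathcal C_{\kappa,k}$, with $(\kappa_N,M_N,\chi_{i,N})$ in place of $(\kappa,M,\chi_i)$, provided the solutions are simple.

Let $\kappa>0$. By \eqref{Mprime}, $-M'$ is strictly convex between consecutive poles and blows up at them. Its minimum on such an interval is strictly increasing in $\nu_1$ when all other variables are fixed, so it equals $1/\kappa$ with probability zero. Hence the real solutions of $\kappa M'=-1$ are simple. The solutions for finite $N$ stay away from the poles, and there is only one above $\chi_{1,N}$. They therefore converge to the limiting solutions, together with the sign of the second derivative and the critical value.

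If $\kappa=0$ and $h_N>0$, the retained solutions are $\chi_{i,N}\pm(1+o(1))\sqrt{\kappa_N\nu_i}$ for $i\le k+1$, and their values tend to $\chi_i$. If $h_N=0$, the critical points are the eigenvectors.

(b) Use \eqref{dualX}, with $w_N=N^{1/3}(1-\mu_N)$. For $h>0$, the convex functions of $t$ converge to a limit that tends to infinity at both ends of $(0,\infty)$, so the infima converge. For $h=0$, bound the infimum below by $X_N(w_N)$ and above by the value at a small fixed $t$. The formula for the distribution function is Proposition \ref{rice} with $\theta(w')=h^2/(w-w')$ on $(-\infty,w)$.

(c) Write $h=h_N$ and $\tilde h^2=h^2b/(b-1)$. Let $\lam$ minimize $\lam+\tilde h^2G_v(\lam)$ above $\lam_1$, and put $G=G(\lam)$. Then $h^2|Gv|^2=1-1/b$. By Proposition \ref{edgeW}, $N^{2/3}(\lam-2)$ is tight in $\R$, and $N^{2/3}(\lam-\lam_1)$ and $\nu_{1,N}$ are tight in $(0,\infty)$. We may restrict to an event where these lie in fixed compact sets and Lemma \ref{count} holds.

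Integrate the bound in that lemma by parts against the logarithm and the reciprocal of $x\mapsto\max(\lam-x,\lam-\lam_1)$. Since $\int\log(2-x)\,d\varrho=\frac12$ and $\int(2-x)^{-1}d\varrho=1$, we get
\begin{equation}\label{logdet}N^{-1}\log\det(\lam-W)=\lam-\tfrac32+O(N^{6\phi-1}),\qquad N^{-1}\operatorname{tr}G=1+o(1).\end{equation}

Given $W$, let $y$ be a Gaussian vector with mean $hGv$ and covariance $G/(bN)$. Its density is proportional to $\exp(\frac{bN}2(Q(y)-\lam|y|^2))$. Let $\pi_N$ be the probability that $\big||y|-1\big|\le1/N$. Computing $\pi_N$ in polar coordinates and using Stirling's formula gives
\begin{equation}\label{shell}2\mathcal F_N(b)=b(\lam+h^2G_v(\lam))-\frac{\log\det(\lam-W)}N-1-\log b+\frac{2\log\pi_N}N+O\Big(\frac{\log N}N\Big).\end{equation}

Split $y$ into its coordinate $y_1$ along the top eigenvector and the independent remainder $y^\perp$. The mean $\bar y_1$ satisfies $|\bar y_1|\asymp1$, and the variance of $y_1$ is of order $N^{-1/3}$. By \eqref{logdet}, $\E|y|^2=1+o(1)$. The covariance has norm $o(1)$, so $\operatorname{Var}|y^\perp|^2=o(1)$. Thus $|y^\perp|^2=1-\bar y_1^2+o(1)$ with probability at least $1/2$. In that case $y$ lies in the shell whenever $y_1$ lies in a certain interval of length $c/N$ at distance $o(1)$ from $\bar y_1$. Hence $\log\pi_N=o(N^{1/3})$. Now \eqref{logdet} and \eqref{shell} give
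\[2\mathcal F_N(b)=2(b-1)E_N(\tilde h)+\tfrac12-\log b+o(N^{-2/3}),\]
and Theorem \ref{univ} finishes the proof. \qed

\section{The Distribution of the Limit}\label{law}
In this section we work with $W^\beta$. Put $r(w)=-X'(w)\in(0,\infty)$ and $r_N(w)=-X_N'(w)$. By first-order perturbation theory, $\delta r_N(w)$ is the squared first coordinate of the top eigenvector of the spiked matrix. Since the $X_N$ are convex and $X$ is differentiable, $(X_N(w),r_N(w))\To(X(w),r(w))$ for each $w$.

\subsection{The Eigenvalue and its Overlap}
\begin{lemma}\label{product}
There is a Radon measure $\Pi$ on $\R^2$ such that, for all measurable $f\ge0$,
\begin{equation}\label{prod}\int_\R\E f(w,X(w),r(w))\,dw=\int_\R dw\int_{z>w}f(w,x,z-w)\,(z-w)^{a-1}e^{S(x,w)}\,\Pi(dx,dz).\end{equation}
For every $w$ and $0\le j\le n$, we have the identity of measures in $x$
\begin{equation}\label{moment}\int_z(z-w)_+^{a-j}\,\Pi(dx,dz)=\frac{\Gamma(a+1-j)}{\Gamma(a+1)}(-\partial_w)^jU(x,w)\,dx.\end{equation}
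\end{lemma}

\begin{proof}
The law of $W^\beta+\vartheta e_1e_1^T$ has density $\exp(aN(\vartheta W^\beta_{11}-\vartheta^2/2))$ with respect to that of $W^\beta$. In (F1), write $\lam=\lam_1$, $q=q_1$ and $W^\beta_{11}=q\lam+(1-q)Y$. Under the unspiked law, $q$ is $\mathrm{Beta}(a,a(N-1))$ and is independent of $(\lam,Y)$. So under the spiked law, $(\lam,q)$ has distribution
\[c_N\,q^{a-1}(1-q)^{-a-1}e^{aN\Sigma}\,g_N(d\lam;\vartheta(1-q))\,dq,\]
where $c_N$ does not depend on $\vartheta$ and
\[g_N(d\lam;t)=\E[e^{aN(tY-t^2/2)};\lam_1\in d\lam],\qquad\Sigma=\log(1-q)+\vartheta q(\lam-\vartheta)+\tfrac12\vartheta^2q^2.\]
Substitute $\vartheta=1-\delta w$, $\lam=2+\delta^2x$ and $q=\delta r$. Then $\vartheta(1-q)=1-\delta z$ with $z=w+r-\delta wr$. Taylor expansion gives, locally uniformly,
\[aN\Sigma\to a(xr-w^2r-wr^2-r^3/3)=S(x,w)-S(x,w+r).\]

Take the measure $dw\,\P(X_N(w)\in dx,\,r_N(w)\in dr)$, divide it by $r^{a-1}(1-\delta r)^{-a-2}e^{aN\Sigma}$, and change variables from $w$ to $z$. Since $dz=(1-\delta r)\,dw$, the result is the product of a measure in $(x,z)$ with Lebesgue measure in $r\in(0,1/\delta)$.

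The original measures converge vaguely on $\R^2\times(0,\infty)$, and the weights and coordinates converge locally uniformly. The transformed limit is thus invariant under translations in $r$, so it equals $\Pi_0(dx,dz)\,dr$ for some Radon measure $\Pi_0$. This is \eqref{prod}, with $\Pi=e^{-S(x,z)}\Pi_0$.

Next, let $\psi\ge0$ be continuous with compact support. The substitution $x=X(w)$ gives
\[\E\int_{w_0}^{w_1}\psi(X(w))r(w)\,dw=\int\psi(x)(F_\beta(x,w_1)-F_\beta(x,w_0))\,dx.\]
So $\E[r(w);X(w)\in dx]\,dw=\partial_wF_\beta\,dx\,dw$. Comparing with \eqref{prod}, we find for almost every $w$ that
\[\int\psi(x)(z-w)_+^a\,\Pi(dx,dz)=\int\psi(x)U(x,w)\,dx.\]
The left side is monotone in $w$ and the right side is continuous, so this holds for every $w$. As $a>n$, we may differentiate $n$ times under the integral, which gives \eqref{moment}.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
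We first claim that for $r,\rho>0$,
\begin{equation}\label{beta}(r-\rho)_+\,r^{a-1}=\sum_{j=0}^n\binom nj\E\left[(\rho/T)^j(r-\rho/T)_+^{a-j}\right].\end{equation}
By the binomial theorem, the right side is $r^n\,\E(r-\rho/T)_+^\alpha$. This settles the case $\alpha=1$. For $\alpha<1$ and $r>\rho$,
\[\E(r-\rho/T)_+^\alpha=\frac{r^\alpha}{B(1+\alpha,1-\alpha)}\int_{\rho/r}^1(t-\rho/r)^\alpha(1-t)^{-\alpha}\,dt=r^{\alpha-1}(r-\rho),\]
which proves \eqref{beta}.

Insert \eqref{beta} into \eqref{prod} and apply \eqref{moment} at $w+\rho/T$. All terms are nonnegative, so for measurable $f\ge0$ and $\rho(w)>0$ we obtain
\begin{equation}\label{excess}\int\E\left[f(w,X(w))\,(r(w)-\rho(w))_+\right]dw=\iint f(w,x)\,K_\beta(x,w,\rho(w))\,dx\,dw.\end{equation}
Since $u^j(r-u)_+^{a-j}\le r_+^a$ for $u>0$, \eqref{moment} bounds each integrand in \eqref{K} by a constant times $U(x,w)$. Hence $K_\beta$ is continuous, by dominated convergence.

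Theorem \ref{exact} is the case $\theta(w)=\kappa w$ of the following statement.

\begin{proposition}\label{rice}
Let $\theta$ be a convex $C^1$ function on an open interval $I$, with $\theta'>0$. Suppose that $Y=X+\theta$ almost surely tends to infinity at both ends of $I$. Then $\inf_IY$ has no atoms, and for every $y$,
\[\P(\inf_IY\le y)=\int_IK_\beta(y-\theta(w),w,\theta'(w))\,dw.\]
\end{proposition}

\begin{proof}
The function $Y$ is convex and $-Y'=r-\theta'$. On an interval $[w_0,w_1]\subset I$ it crosses each level between $Y(w_0)$ and its minimum exactly once while decreasing. So for measurable $\psi\ge0$,
\[\int_{w_0}^{w_1}\psi(Y(w))(r(w)-\theta'(w))_+\,dw=\int\psi(y)\,\mathbf 1\Big\{\min_{[w_0,w_1]}Y\le y<Y(w_0)\Big\}\,dy.\]
Taking expectations and using \eqref{excess}, we find for almost every $y$ that
\[\P\Big(\min_{[w_0,w_1]}Y\le y\Big)=F_\beta(y-\theta(w_0),w_0)+\int_{w_0}^{w_1}K_\beta(y-\theta(w),w,\theta'(w))\,dw.\]
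The left side is monotone in $y$ and the right side is continuous. The identity therefore holds for all $y$, and the minimum has no atoms. Now let $[w_0,w_1]$ increase to $I$. Almost surely the minimum is eventually equal to $\inf_IY$, and $Y(w_0)\to\infty$. Both claims follow.
\end{proof}

\section{Comparison Estimates for Wigner Matrices}\label{comp}
We now prove Proposition \ref{gft} and Lemma \ref{count}. Write $\Omega=\sqrt N\gamma$. For $z\in\{z_1,\dots,z_n\}$, write $\eta=\Im z$ and $g=G(z)v$. We will use repeatedly that $\Omega^{-1}\le\gamma^2$, $\eta\ge N^{-2/3-\eps}$ and $|\Im m(z)|\le C\gamma^2$. All resolvent expressions below are deterministically bounded by a power of $N$, so in expectations we may discard the complement of an event of overwhelming probability.

\subsection{Truncation and A Priori Bounds}
Let $W'$ be distributed as $W$ with each $A_{ij}$ conditioned on $|A_{ij}|\le N^{1/2-\phi}$. We can write $W=W'+B$, where $B$ is supported on a random set of positions that is independent of $W'$. Let $\widehat W$ be obtained from $W'$ by centering all entries and rescaling the off-diagonal ones to have variance $1/N$. The off-diagonal entries of $\sqrt N\widehat W$ have fourth moment at most $CL_N$, and third moment $\hat s_3\to s_3$.

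Let $W^\circ$ have independent entries as follows. Off the diagonal, $\sqrt NW^\circ_{ij}$ has the two-point law with mean $0$, variance $1$ and third moment $\hat s_3$. On the diagonal, it is $\pm\sqrt2$ with equal probabilities. We will compare $W$, $\widehat W$, $W^\circ$ and the GOE.

Call a symmetric random matrix \emph{admissible} if its entries on and above the diagonal are independent, centered and bounded by $CN^{-\phi}$, with variance $1/N$ off the diagonal and at most $C/N$ on it. By \cite[Lemma 3.1]{LY}, with overwhelming probability such a matrix has norm at most $3$, and $\max_{i,j}|G_{ij}-m\delta_{ij}|=o(1)$ for $|\Re z|\le5$ and $N^{-3/4}\le\eta\le1$. For $|\Re z|>5$ the norm bound controls $G$ directly. At all of our points we thus have
\begin{equation}\label{weak}|G_{ij}|\le C,\qquad|G_{ii}|\ge c.\end{equation}

\begin{lemma}\label{apriori}
For an admissible matrix, let $R=1+|Z|$. With overwhelming probability,
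\[|g|^2\le CN^\eps\gamma^{-2}R,\qquad\|g\|_\infty^2\le C(1+N^{-\phi}R),\qquad\gamma^2\|g\|_4^4\le C(\gamma^2\|v\|_4^4+N^{-\phi}R^2).\]
\end{lemma}

\begin{proof}
The first bound follows from $|g|^2=|\Im G_v|/\eta\le C(\gamma^2+R/\Omega)/\eta$.

Fix $i$, and let $y$ be the analogue of $g$ with row and column $i$ and the coordinate $v_i$ removed. Schur's formula gives
\[g_i=G_{ii}\Big(v_i+\sum_{k\ne i}W_{ik}y_k\Big),\qquad y_k=g_k-G_{ki}g_i/G_{ii}.\]
By \eqref{weak} and $\sum_k|G_{ki}|^2\le C/\eta$, we have $\|y\|_\infty\le C\|g\|_\infty$ and $|y|\le|g|+C\eta^{-1/2}\|g\|_\infty$. Since $y$ is independent of row $i$, Bernstein's inequality bounds the sum by $N^\eps(N^{-\phi}\|y\|_\infty+N^{-1/2}|y|)$ with overwhelming probability. Hence
\[|g_i|\le C|v_i|+CN^{\eps-\phi}(\|g\|_\infty+R^{1/2}).\]
Maximizing over $i$ gives $\|g\|_\infty\le CR^{1/2}$, and then $|g_i|\le C|v_i|+CN^{\eps-\phi}R^{1/2}$. This implies the second bound. It also implies $|g_i|^4\le Cv_i^4+CN^{2\eps-2\phi}R|g_i|^2$. Summing over $i$ gives the third bound.
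\end{proof}

\subsection{Comparison of $\widehat W$ with $W^\circ$}
Let each entry of $W^t$ be taken, independently, from $\widehat W$ with probability $t$ and from $W^\circ$ otherwise. This matrix is admissible. For $i\le j$, let $W^{t,ij}(s)$ be $W^t$ with its $(i,j)$ and $(j,i)$ entries replaced by $s$, and let $f_{ij}(s)=\Phi(Z(W^{t,ij}(s))-\Delta)$. Then
\begin{equation}\label{swap}\frac d{dt}\E\,\Phi(Z(W^t)-\Delta)=\sum_{i\le j}\E\left[f_{ij}(\hat s)-f_{ij}(s^\circ)\right],\end{equation}
where $\hat s$ and $s^\circ$ are independent copies of $\widehat W_{ij}$ and $W^\circ_{ij}$.

Fix $i<j$. Let $g$, $G$ and $R$ refer to $W^{t,ij}(0)$, and set
\[P=\Omega\max_\ell|g_ig_j|,\qquad D=\Omega\max_\ell(|g_i|^2+|g_j|^2),\]
where the maxima are over the points $z_\ell$. By \eqref{weak} for $W^t$, the $2\times2$ block of $G$ at $\{i,j\}$ is bounded with overwhelming probability. This event does not depend on $W^t_{ij}$, and we restrict to it. For $|s|\le CN^{-\phi}$, the resolvent expansion gives
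\[Z(W^{t,ij}(s))=Z(W^{t,ij}(0))+c_1s+c_2s^2+c_3s^3+O(Ds^4),\]
with $|c_1|\le CP\le CD$ and $|c_2|+|c_3|\le CD$. We claim that $f_{ij}$ differs from its cubic Taylor polynomial at $0$ by at most
\begin{equation}\label{remainder}Cs^4\left(D/R+D^2/R^2+P^4/R^4\right).\end{equation}

To see this, put $p=P|s|/R$ and $d=Ds^2/R$. Since $\Phi$ has compact support and $\Delta$ is bounded, $|\nabla^k\Phi(\zeta-\Delta)|\le C(1+|\zeta|)^{-k}$ for $k\le4$. If $p+d$ is below a small constant, then these derivatives are $O(R^{-k})$ at all intermediate points. Expand first in the increment beyond $c_1s$, to first order, and then in $c_1s$. The errors are $O(d^2+ds^2+pd|s|+p^2d+p^4)$. As $pd|s|\le d^2$ and $p^2d\le p^4+d^2$, this is bounded by \eqref{remainder}. If instead $p+d\ge c$, then both $f_{ij}$ and its Taylor polynomial are $O(1+p^3+d+pd)=O(p^4+d^2)$. This proves the claim.

The first three moments of $\hat s$ and $s^\circ$ agree. The $(i,j)$ term of \eqref{swap} is therefore at most $CL_NN^{-2}\,\E[D/R+D^2/R^2+P^4/R^4]$.

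To sum these terms we pass to the quantities $\tilde g$ and $\tilde R$ of $W^t$ itself. The event $|W^t_{ij}|\le2N^{-1/2}$ has probability at least $3/4$ and is independent of $W^{t,ij}(0)$, so we may restrict to it at the cost of a constant. On it,
\[|g_i|\le C(|\tilde g_i|+N^{-1/2}|\tilde g_j|),\qquad|R-\tilde R|\le C\gamma\|\tilde g\|_\infty^2\le C(1+N^{-\phi}\tilde R),\]
and similarly with $i$ and $j$ exchanged. In particular $\tilde R\le CR$. Writing $\Theta=\gamma^2\|\tilde g\|_4^4/\tilde R^2$, the off-diagonal part of \eqref{swap} is at most
\[CL_N\sum_\ell\E\left[N^{-1/2}\gamma|\tilde g|^2/\tilde R+\Theta+\Theta^2\right]+o(1).\]
By Lemma \ref{apriori}, this is $O(L_N(N^{\eps-1/3}+\gamma^2\|v\|_4^4+N^{-\phi}))+o(1)=o(1)$.

For $i=j$ only the first moments agree. The same argument bounds the error of the linear Taylor polynomial by $Cs^2(D/R+D^2/R^2)$. Since $\E s^2\le C/N$, the diagonal terms obey the same total bound. Thus \eqref{swap} is $o(1)$, uniformly in $t$.

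\subsection{Comparison of $W^\circ$ with the GOE}
Now let each entry of $W^t$ come from $W^\circ$ with probability $t$ and from the GOE otherwise. We show that $\E\,\Phi(Z(W^t)-t\Delta)$ has derivative $o(1)$, and we define $f_{ij}$ with $t\Delta$ in place of $\Delta$.

The entries of $\sqrt NW^t$ have bounded moments of all orders. The isotropic local law \cite[Theorem 2.12]{BEKYY}, applied to $(1+1/N)^{-1/2}W^t$, states that for deterministic unit vectors $x,y$ and any $\eps'>0$, with overwhelming probability,
\[|\ip{x,Gy}-m\ip{x,y}|\le N^{\eps'}\Big(\sqrt{\frac{|\Im m|}{N\eta}}+\frac1{N\eta}\Big).\]
At our points this is at most $\psi:=N^{2\eps}/\Omega$. So $|g_i|\le Cp_i$, where $p_i=|v_i|+\psi$. This bound, and the boundedness of the entries of $G$, persist when one entry of $W^t$ is changed by $O(N^{\eps-1/2})$. Larger entries are negligible. Since $\|v\|_3^3\le\|v\|_4^2$ and $\gamma^2\|v\|_4^4\to0$,
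\begin{equation}\label{psums}\sum_ip_i^2\le CN^{4\eps}\gamma^{-2},\qquad\gamma\sum_ip_i^3\to0,\qquad\gamma^2\sum_ip_i^4\to0.\end{equation}

With $P=\Omega p_ip_j$ and $D=\Omega(p_i^2+p_j^2)$, the chain rule gives $|f_{ij}''''|\le C(D+D^2+P^4)$. By \eqref{psums}, $N^{-2}$ times the sum of these bounds is $o(1)$. Only the third moments of the off-diagonal entries fail to match. Moving the third derivative from $s=0$ to $s=W^t_{ij}$ costs another fourth-order error. The derivative in $t$ is therefore
\begin{equation}\label{third}-\E\,\nabla\Phi[\Delta]+\hat s_3N^{-3/2}\sum_{i<j}\E\left(\nabla\Phi[c_3]+\nabla^2\Phi[c_1,c_2]+\tfrac16\nabla^3\Phi[c_1,c_1,c_1]\right)+o(1).\end{equation}
Here everything is evaluated at $W^t$, and the Taylor coefficients of $Z$ are
\begin{gather*}
c_1=2\Omega g_ig_j,\qquad c_2=\Omega(g_i^2G_{jj}+g_j^2G_{ii})+O(\Omega\psi p_ip_j),\\
c_3=2\Omega g_ig_jG_{ii}G_{jj}+O(\Omega\psi(p_i^2+p_j^2)).
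\end{gather*}
For $z,z'$ among the $z_\ell$ and their conjugates, the isotropic law also gives
\begin{equation}\label{cancel}\sum_jg_j(z)G_{jj}(z')=m(z')\sqrt N\ip{\e,G(z)v}+O\Big(\psi\sum_jp_j\Big)=\sqrt N\left(m(z)m(z')\ip{v,\e}+o(1)\right).\end{equation}

The $\nabla^3\Phi$ term in \eqref{third} is $O(\gamma^3(\sum p_i^3)^2)=o(1)$. In the $\nabla^2\Phi$ term we sum first over the index that carries a single factor of $g$, using \eqref{cancel}. This bounds it by
\[C\gamma^2\sum_ip_i^3+CN^{-1/2}\gamma^2\Big(\sum_ip_i^4+\psi\Big(\sum_ip_i^2\Big)^2\Big)=o(1).\]
Finally, \eqref{psums} and \eqref{cancel} give
\[N^{-3/2}\sum_{i<j}c_3=\frac\gamma N\Big(\sum_ig_iG_{ii}\Big)^2+O\Big(\gamma\psi\sum_ip_i^2\Big)=\gamma m^4\ip{v,\e}^2+o(1).\]
As $\hat s_3\to s_3$, the $\nabla\Phi$ terms in \eqref{third} cancel up to $o(1)$. This proves Proposition \ref{gft} with $\widehat W$ in place of $W$.

\subsection{Removal of the Truncation}
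Let $\hat g$, $\widehat G$, $\widehat R$ refer to $\widehat W$, and let $g'$, $G'$ refer to $W'$. It suffices to show that $|Z(W)-Z(\widehat W)|/\widehat R\to0$ in probability. Indeed, $\Phi$ is Lipschitz with compact support, so the two values of $\Phi$ are then asymptotically equal. By Lemma \ref{apriori}, $\Omega|\hat g|^2\le CN^{2/3+\eps}\widehat R$.

By \eqref{LY}, conditioning changes the mean of $A_{12}$ by $O(N^{3\phi-3/2})$ and its variance by $O(N^{2\phi-1})$. It changes the mean of $A_{11}$ by $O(N^{\phi-1/2})$. Hence $\|W'-\widehat W\|\le CN^{3\phi-1}=o(\eta)$ with overwhelming probability. The resolvent identity then gives, for real vectors $x$,
\[|G'x|\le2|\widehat Gx|,\qquad|\ip{x,(G'-\widehat G)x}|\le CN^{3\phi-1}|\widehat Gx|^2.\]
Thus $|Z(W')-Z(\widehat W)|=o(\widehat R)$. We also get $|G'_{ii}|\le C$ and $\sum_j|G'_{ij}|^2\le C/\eta$.

Let $I$ be the set of rows that meet the support of $B$. It is independent of $W'$, and
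\[\P(i\in I)\le CN^{4\phi-1},\qquad\P(i,j\in I)\le CN^{8\phi-2}\quad(i\ne j).\]
With probability tending to one, no row contains two positions of the support. Also $\max_{i,j}|W_{ij}|\to0$ in probability, by \eqref{LY} and the finite variance of $A_{11}$. So $\|B\|\to0$ in probability. Averaging over $I$ alone,
\[\E_I\sum_{i\in I}|g_i'|^2\le CN^{4\phi-1}|\hat g|^2,\qquad\E_I\sum_{i\ne j\in I}|G'_{ij}|^2\le CN^{8\phi-1}/\eta\to0.\]
The block $G'_I$ therefore has bounded norm with probability tending to one. Consequently
\[Z(W)-Z(W')=\Omega\,(g_I')^TB(1-G_I'B)^{-1}g_I'=O_\P(N^{4\phi+\eps-1/3})\,\widehat R.\]
This completes the proof of Proposition \ref{gft}.

For Lemma \ref{count}, we use \cite[Theorem 3.6]{LY}. It states that if the off-diagonal entries of an admissible matrix have third absolute moment $O(N^{-3/2})$ and fourth moment $O(N^{-2}\log N)$, then its counting function is within $N^\eps$ of $N\varrho((x,\infty))$, uniformly in $x$, with overwhelming probability. This applies to $\widehat W$. Passing to $W'$ moves each eigenvalue by $O(N^{3\phi-1})$, which changes the error by $O(N^{3\phi})$. Adding $B$ changes it by at most $\operatorname{rank}B\le|I|=O_\P(N^{4\phi})$. The norm bound follows from $\|\widehat W\|\le3$ and $\|W-\widehat W\|\to0$. \qed

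\end{document}
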